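# A short proof that a simple hyperbolic saddle cannot close in finite time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Can a smooth solution of the two-dimensional quasi-geostrophic equation become singular in finite time? Constantin, Majda and Tabak [1] singled out one candidate mechanism: the level sets of the temperature contain a hyperbolic saddle whose branches close on each other. Córdoba [2] formalized this scenario as a *simple hyperbolic saddle*. He proved that its opening angle has a nonzero limit at any finite time, and that it decays at most like a double exponential. This paper gives a short proof of both statements, which are Theorems 1 and 2 of [2].

The proof in [2] introduces a flow parameter along the hyperbolas and writes the stream function in the resulting coordinates. It then passes to the singular level curve, evaluates four integrals there, and compares the outcome with a log-Lipschitz estimate for the stream function.

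The closest later work, and the simplest related argument we know, is that of Córdoba and Fefferman [3]. They differentiate the area between two level curves, express the derivative through the stream function, and apply the same log-Lipschitz estimate. Their curves are graphs over a fixed interval, each carrying a time-independent temperature, and their conclusion is a lower bound on the gap. To deduce Córdoba's theorem from it, one must still show that the branches of the saddle are curves of this kind and that the angle has a limit. Related area and volume arguments appear in [4] and [5]. Other work on the saddle scenario includes [6] and, for more singular velocity laws, [7].

Our proof rests on the observation that the angle $\gamma$ is *exactly* a weighted area. Let $W(t)$ be a triangle cut from the region between the branches. There is an explicit weight $f$, with bounded derivatives and vanishing on the cut, such that

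$$\gamma=\int_{W(t)}f\,dx,\qquad \frac{d\gamma}{dt}=\int_{W(t)}(\partial_t+u\cdot\nabla)f\,dx .$$

Since $W(t)$ has area $O(\gamma)$, Hölder's inequality then gives Córdoba's differential inequality for $\gamma$. The argument needs no estimate of the stream function, no singular limit and no error terms.

Three ideas are borrowed. Following the area between two material curves comes from [3] and [4]. The fact that the material derivative of the level function is constant on its level curves comes from [2, Section 5], and we reprove it in a few lines. The choice of exponent in Hölder's inequality is Yudovich's device [10]. The corollaries on the growth of $\nabla\theta$ in [2] are derived there by a separate argument, which we do not revisit.

## 2. The quasi-geostrophic equation

Write $D_t=\partial_t+u\cdot\nabla$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The equation is

$$D_t\theta=0,\qquad u=-\nabla^\perp(-\Delta)^{-1/2}\theta,\qquad x\in\mathbf R^2,\quad 0\le t<T_*. \tag{1}$$

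As in [2], solutions are smooth, and $\theta$ has finite, conserved $L^2$ and $L^\infty$ norms. The velocity is divergence free, and up to sign its components are the Riesz transforms of $\theta$.

We use the classical fact that the Riesz transforms have norm at most $Cp$ on $L^p(\mathbf R^2)$ for $2\le p<\infty$, with $C$ absolute [9, Chapter II, §6.2]. Hence

$$\|u(t)\|_{L^p}\le Cp\,\max\big(\|\theta_0\|_{L^2},\|\theta_0\|_{L^\infty}\big),\qquad 2\le p<\infty. \tag{2}$$

Remark 4 shows that Plancherel's theorem can be used instead.

## 3. Simple hyperbolic saddles

*Definition* 1 ([2]). Let $U$ be a bounded open neighborhood of the origin. Let $y=F(x,t)$ be a time-dependent change of coordinates on $U$, with

$$J=|\det\nabla_xF|\ge c>0 .$$

If $T_*<\infty$, we require $F\in C^2(\overline U\times[0,T_*])$. If $T_*=\infty$, we require $F$ to be $C^2$ with bounded first and second derivatives in $(x,t)$. Let $\beta,\delta\in C^1([0,T_*))$ be bounded, with $\gamma=\beta+\delta\ge0$. The level curves of

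$$\rho=(\beta(t)y_1+y_2)(\delta(t)y_1-y_2)$$

form a *simple hyperbolic saddle in* $U$, with center $y=0$ and opening angle $\gamma$.

The next two remarks spell out conventions that are implicit in [2].

*Remark* 1. The saddle may move, but it stays in $U$. Precisely, for some $\ell>0$ the triangle

$$\Delta(t)=\{y:\ 0\le y_1\le \ell,\ \ -\beta(t)y_1\le y_2\le\delta(t)y_1\}$$

lies in $F(U,t)$ for all $t<T_*$. This is the triangle with vertices $r,p,q$ used in [2, Section 6]. By the inverse function theorem, such an $\ell$ exists whenever the center keeps a positive distance from $\partial U$. For finite $T_*$ it is therefore enough that the center lie in $U$ for $0\le t\le T_*$.

Replacing $F$ by $F/\ell$ changes neither the level curves nor $\beta,\delta$, so we take $\ell=1$.

*Remark* 2. The saddle is open at some time, that is, $\gamma\not\equiv0$. Without this there is no saddle. For instance, a radial steady state satisfies the other hypotheses below with $\beta=\delta=0$ in polar coordinates.

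**THEOREM 1.** *Let $\theta$ be a smooth solution of (1), with $T_*<\infty$. Suppose that at each time $t<T_*$, $\theta$ is constant along the curves of a simple hyperbolic saddle in $U$, and is constant on no disc in $U$. Then $\gamma(t)$ converges to a positive limit as $t\to T_*$.*

**THEOREM 2.** *Under the same hypotheses with $T_*=\infty$, there are constants $A$ and $B$ such that*

$$\gamma(t)\ge \exp\big(-e^{At+B}\big)\qquad\text{for all } t\ge0 .$$

Thus $|\log\log(1/\gamma)|\le At+B$ whenever $\gamma\le 1/e$, which is the form used in [2].

## 4. Motion of the branches

Let $W(t)=\{x\in U: F(x,t)\in\Delta(t)\}$. We call the two sides of this curved triangle that meet at the center its *branches*. The third side, on which $y_1=1$, is its *base*.

When $\gamma>0$, we have $\rho=0$ and $|\partial\rho/\partial y_2|=\gamma y_1$ on the branches. So $\nabla\rho$ is a nonzero normal vector there, except at the center.

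**LEMMA 1.** *If $\gamma(t)>0$, then $D_t\rho=0$ on both branches.*

*Proof.* By hypothesis $\nabla^\perp\rho\cdot\nabla\theta=0$ in $U$. Near a point of space-time where $\nabla\theta\ne0$, we can therefore write $\rho=g(\theta,t)$ with $g\in C^1$. Since $D_t\theta=0$, the function $D_t\rho=(\partial_tg)(\theta,t)$ also depends only on $\theta$ and $t$. It is $C^1$ in $x$ because $F$ is $C^2$. Thus $\nabla\rho$ and $\nabla D_t\rho$ are both parallel to $\nabla\theta$, and

$$\nabla^\perp\rho\cdot\nabla (D_t\rho)=0. \tag{3}$$

At each time the points where $\nabla\theta\neq0$ are dense in $U$, so (3) holds throughout $U$ by continuity.

It follows that $D_t\rho$ is constant along each branch. At the center both factors of $\rho$ vanish, so the product rule shows that the constant is $0$. ∎

## 5. Proofs

The branches move with the fluid, so fluid can enter or leave $W(t)$ only through the base. A weight that vanishes on the base removes this flux. Multiplying the weight by $J$ makes its integral explicit. Below, $C$ denotes constants independent of $t$ and $p$.

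**LEMMA 2.** *Let $\varphi(y)$ be smooth and vanish for $y_1=1$, and put $f(x,t)=\varphi(F(x,t))\,J(x,t)$. Whenever $\gamma(t)>0$,*

$$\frac{d}{dt}\int_{\Delta(t)}\varphi\,dy=\int_{W(t)}D_tf\,dx. \tag{4}$$

*Proof.* The function $f$ is $C^1$. Change variables and differentiate the integral over the moving region:

$$\frac{d}{dt}\int_{\Delta(t)}\varphi\,dy=\frac{d}{dt}\int_{W(t)}f\,dx=\int_{W(t)}\partial_tf\,dx+\int_{\partial W(t)}fV\,ds .$$

Here $V$ is the velocity of the boundary along its outer normal $n$.

On the base, $f=0$. A point $x(t)$ moving on a branch satisfies $\partial_t\rho+\dot x\cdot\nabla\rho=0$. By Lemma 1 this gives $(\dot x-u)\cdot\nabla\rho=0$, that is, $V=u\cdot n$. Since $\operatorname{div}u=0$, the boundary term equals

$$\int_{\partial W(t)}f\,u\cdot n\,ds=\int_{W(t)}u\cdot\nabla f\,dx. \qquad ∎$$

*Proof of Theorems* 1 *and* 2. Take $\varphi=6(1-y_1)$. Then

$$\int_{\Delta(t)}\varphi\,dy=6\gamma\int_0^1(1-y_1)y_1\,dy_1=\gamma .$$

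The bounds on the derivatives of $F$ give $|D_tf|\le C(1+|u|)$ on $W(t)$. So, whenever $\gamma>0$, Lemma 2 yields

$$|\gamma'|\le C\int_{W(t)}(1+|u|)\,dx. \tag{5}$$

The area of $W(t)$ is at most $\gamma/(2c)$, and $\gamma$ is bounded. By Hölder's inequality and (2), the integral in (5) is at most $Cp\,\gamma^{1-1/p}$ for every $p\ge2$.

Fix $M\ge1$ with $M\ge e^2\sup\gamma$, and choose $p=\log(M/\gamma)\ge2$. Then $\gamma^{-1/p}\le(M/\gamma)^{1/p}=e$, and so

$$\int_{W(t)}(1+|u|)\,dx\le C\gamma\log\frac M\gamma. \tag{6}$$

Together, (5) and (6) say that

$$\Big|\frac{d}{dt}\log\log\frac{M}{\gamma}\Big|\le C\qquad\text{whenever }\gamma>0. \tag{7}$$

By (7), $\gamma$ cannot tend to $0$ at a finite endpoint of an interval on which it is positive. As $\gamma\not\equiv0$, it is positive on all of $[0,T_*)$, and $\log\log(M/\gamma)$ is Lipschitz there.

If $T_*<\infty$, this Lipschitz function has a finite limit at $T_*$, which proves Theorem 1. If $T_*=\infty$, it is bounded by $At+B$, which proves Theorem 2. ∎

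*Remark* 3. The two slopes also converge separately in Theorem 1. Indeed, for $\varphi=24(1-y_1)y_2$ the integral over $\Delta(t)$ is $\delta^2-\beta^2=\gamma(\delta-\beta)$. By (4) and (6) it has bounded derivative, so it converges. Since $\gamma$ has a positive limit, $\beta$ and $\delta$ converge. Theorem 1 therefore holds equally for the Euclidean angle between the branches.

*Remark* 4. One can prove (6) without (2), by the usual splitting of a singular integral. The map $\theta\mapsto u$ is an isometry in $L^2$, and its kernel is bounded by $C|z|^{-2}$. Let $Q$ be a disc of radius $\gamma$, and let $2Q$ be its concentric double.

The velocity generated by $\theta\mathbf 1_{2Q}$ has $L^2$ norm at most $C\gamma$, hence $L^1(Q)$ norm at most $C\gamma^2$. At a point $x\in Q$, the velocity generated by the rest of $\theta$ is at most

$$C\int_{|z|\ge\gamma}\frac{|\theta(x-z)|}{|z|^2}\,dz\le C\|\theta\|_{L^\infty}\log\frac M\gamma+C\|\theta\|_{L^2},$$

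as one sees by splitting at $|z|=M$. So $\int_Q(1+|u|)\,dx\le C\gamma^2\log(M/\gamma)$.

The inverse of $F(\cdot,t)$ is uniformly Lipschitz on the convex set $\Delta(t)$. Therefore $C/\gamma$ such discs cover $W(t)$, and (6) follows.

## 6. The same argument for Euler

Inequality (5) holds for any scalar that is transported by a smooth divergence-free field and satisfies the geometric hypotheses of Theorem 1. For the two-dimensional Euler equation with vorticity in $L^1\cap L^\infty$, the velocity is uniformly bounded. Then (5) gives $|\gamma'|\le C\gamma$, which is the exponential bound of [2, Section 8].

The argument also covers the three-dimensional configuration of [2, Theorem 3].

**THEOREM 3.** *Let $u$ be a smooth solution of the 3D incompressible Euler equation for $0\le t<T_*<\infty$. Let $\rho(x_1,x_2,t)$ define a simple hyperbolic saddle in $U$, and let $I$ be an open interval. Suppose that on $U\times I$ the velocity is bounded uniformly in time, and that the vorticity $\omega$ is a scalar multiple of $(-\partial_2\rho,\partial_1\rho,0)$. Suppose also that at no time does $\omega$ vanish identically on a ball in $U\times I$. Then $\gamma(t)$ converges to a positive limit as $t\to T_*$.*

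*Proof.* The vorticity equation $D_t\omega=(\omega\cdot\nabla)u$ gives Ertel's identity [8]

$$\omega\cdot\nabla(D_t\rho)=D_t(\omega\cdot\nabla\rho),$$

and the right side is zero. So (3), with horizontal gradients, holds where $\omega\ne0$, and hence everywhere by continuity. As in Lemma 1, $D_t\rho=0$ on the branches in each horizontal plane.

Choose $\chi\in C_c^\infty(I)$ with integral $1$. Repeat the proof of Lemma 2 on $W(t)\times I$ with $f=6(1-y_1)J\chi(x_3)$. Whenever $\gamma>0$, this gives

$$\gamma'=\int_{W(t)\times I}D_tf\,dx=O(\gamma).$$

Hence $\gamma$ stays positive and $\log\gamma$ is Lipschitz on $[0,T_*)$. ∎
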